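\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\JJ}{\mathscr{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\FQS}{\mathrm{FQSym}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\des}{des}

\title{Shuffles and stable $P$-Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multivariate $P$-Eulerian polynomial records the descent bottoms and ascent bottoms of the linear extensions of a labeled poset. Br\"and\'en and Leander proved that its stability is preserved by disjoint unions, and more generally by products of free quasi-symmetric functions. We give a short, self-contained proof. The weight of the product of two permutations is a monomial times an elementary symmetric polynomial, and this reduces the theorem to the Gauss--Lucas theorem in one variable. We also show that the theorem does not extend to disjoint unions with interleaved labels.
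\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The study of zeros of descent polynomials goes back to Frobenius \cite{Fro}, who observed that the Eulerian polynomials are real-rooted. Stanley \cite{Stan} attached such a polynomial to every \emph{labeled poset}, that is, to every partial order $P$ on $[n]:=\{1,\ldots,n\}$. Write $\JJ(P)\subseteq\sym_n$ for the set of permutations in which $a$ stands to the left of $b$ whenever $a\prec b$ in $P$, and $\des(\pi)$ for the number of indices $1\leq j<n$ with $\pi_j>\pi_{j+1}$. Then
$$
A_P(x):=\sum_{\pi\in\JJ(P)}x^{\des(\pi)+1}
$$
is called the \emph{$P$-Eulerian polynomial}. Contrary to the Neggers--Stanley conjecture, it may have non-real zeros \cite{Br,Stem}. However, Wagner \cite{Wa1,Wa2} showed that real-rootedness is preserved by disjoint unions.

Let $H:=\{z\in\CC:\Im(z)>0\}$. We call a complex polynomial \emph{stable} if it has no zero with all coordinates in $H$. Br\"and\'en and Leander \cite{BL} refined $A_P(x)$ to a polynomial in $2n$ variables, and lifted Wagner's theorem by showing that disjoint unions preserve its stability. The general form of their result \cite[Theorem 4.4]{BL} concerns products in the algebra of free quasi-symmetric functions over $\CC$. They express the product through creation and annihilation operators, and then apply the Borcea--Br\"and\'en characterization of stability preservers \cite{BB}, the Grace--Walsh--Szeg\H{o} theorem and Malo's theorem. We know of no other proof.

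In this paper we prove the general form (Theorem \ref{main}) without the operators and without any of these three theorems. Each value of the weight of a product turns out to be a coefficient of a univariate polynomial with all zeros below the real axis, and such a coefficient cannot vanish. The same proof covers the three coarser weights of \cite{BL}, which are treated there by an additional symmetrization argument.

Two ideas are taken from earlier work. The encoding of shuffles by slots is that of \cite[Lemma 2.4]{BL}, and our Lemma \ref{shuffle} is a closed form of that lemma. The idea of substituting $z+t$ in one factor and $zt/(z+t)$ in the other, and extracting a coefficient of $t$, appears in the proof of Wagner's theorem by Br\"and\'en, Ferroni and Jochemko \cite[Section 2]{BFJ}. Their argument is the closest to ours. It concerns homogeneous polynomials in two variables and starts from a binomial identity. What we add is the observation that, because of Lemma \ref{shuffle}, this substitution also computes the full multivariate product.

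Finally, \cite[Corollary 2.3]{BL} asserts that stability is also preserved when the labels of the two posets are interleaved arbitrarily. This extension is false, as we show in Example \ref{counter}.

\section{Weights of shuffles}

Let $\pi=\pi_1\cdots\pi_n$ be a word whose letters are distinct positive integers, and put $\pi_0=\pi_{n+1}=\infty$. Give each letter $a$ of $\pi$ two \emph{sides}: a left side, denoted $a$, and a right side, denoted $a'$. Let $B(\pi)$ be the set of sides that face a larger neighbor, and $T(\pi)$ the set of sides that face a smaller one. Thus $a\in B(\pi)$ if $a$ is a descent bottom, and $a'\in B(\pi)$ if $a$ is an ascent bottom. As in \cite{BL}, the \emph{weight} of $\pi$ and the \emph{multivariate $P$-Eulerian polynomial} are
$$
w_1(\pi):=\prod_{s\in B(\pi)}z_s
\qquad\text{and}\qquad
A_P(\zz):=\sum_{\pi\in\JJ(P)}w_1(\pi).
$$

\begin{remark}\label{slots}
Let $n\geq1$. The gaps between $\pi_j$ and $\pi_{j+1}$, $0\leq j\leq n$, are the \emph{slots} of $\pi$, and those with $0<j<n$ are \emph{internal}. An internal slot is bordered by one side in $B(\pi)$ and one in $T(\pi)$. Each of the two outer slots is bordered by a single side, which is in $B(\pi)$. Hence $B(\pi)$ indexes the $n+1$ slots, and $T(\pi)$ indexes the $n-1$ internal slots.
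\end{remark}

If $P$ and $Q$ are labeled posets on $[n]$ and $[m]$, their \emph{disjoint union} $P\sqcup Q$ is formed by adding $n$ to every label of $Q$ and placing the result beside $P$, with no further relations. The following theorem is proved in Section \ref{products}.

\begin{theorem}[{\cite[Theorem 2.2]{BL}}]\label{union}
For labeled posets $P$ and $Q$, stability of $A_P(\zz)$ and $A_Q(\zz)$ implies stability of $A_{P\sqcup Q}(\zz)$.
\end{theorem}

Given $\pi\in\sym_n$ and $\sigma\in\sym_m$, let $\hat\sigma$ be $\sigma$ with $n$ added to each letter. A \emph{shuffle} of $\pi$ and $\hat\sigma$ is a permutation in $\sym_{n+m}$ that has both as subwords, and $\pi\cdot\sigma$ denotes the formal sum of all these shuffles. Let $\FQS_n$ be the complex vector space with basis $\sym_n$. Extending the product bilinearly to $\FQS=\bigoplus_{n\geq0}\FQS_n$ gives the algebra of \emph{free quasi-symmetric functions} \cite{MR}. We regard $w_1$ as a linear map on $\FQS$.

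For a set $X$ of sides, write $e_m(X)$ for the $m$th elementary symmetric polynomial in the variables $z_s$, $s\in X$.

\begin{lemma}\label{shuffle}
If $\pi\in\sym_n$ and $\sigma\in\sym_m$, where $n,m\geq1$, then
$$
w_1(\pi\cdot\sigma)=w_1(\pi)\,e_m\big(T(\pi)\cup B(\hat\sigma)\big).
$$
\end{lemma}

\begin{proof}
Every shuffle $\tau$ arises exactly once by cutting $\pi$ at some internal slots and placing the pieces, in order, into distinct slots of $\hat\sigma$. Let $C\subseteq T(\pi)$ index the cuts, and let $E\subseteq B(\hat\sigma)$ index the slots left empty. The only constraint is that there are as many pieces as occupied slots, that is, $|C|+1=m+1-|E|$. So $\tau\mapsto C\cup E$ is a bijection from the shuffles to the $m$-subsets of $T(\pi)\cup B(\hat\sigma)$.

A side of a letter of $\pi$ keeps its neighbor in $\tau$, except at a cut or at an end of $\pi$, where it faces a larger one. These sides therefore contribute $B(\pi)\cup C$ to $B(\tau)$. A side of a letter of $\hat\sigma$ keeps its neighbor if its slot is empty, and otherwise faces a smaller one. These sides contribute $E$. Hence $w_1(\tau)=w_1(\pi)\prod_{s\in C\cup E}z_s$, and we sum over $\tau$.
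\end{proof}

\begin{example}
For $\pi=12$ and $\hat\sigma=43$ we have $B(\pi)=\{1,1',2'\}$, $T(\pi)=\{2\}$ and $B(\hat\sigma)=\{3,3',4\}$. The six shuffles give the six terms of $e_2(\{2,3,3',4\})$:
$$
\begin{array}{c|cccccc}
\tau&1243&1423&1432&4123&4132&4312\\ \hline
w_1(\tau)/w_1(\pi)&z_3z_{3'}&z_2z_{3'}&z_2z_3&z_{3'}z_4&z_2z_4&z_3z_4
\end{array}
$$
\end{example}

\section{Stability of products}\label{products}

We need one classical fact about zeros, a consequence of the Gauss--Lucas theorem, and we include its proof. Let $\overline H$ be the closed upper half-plane.

\begin{lemma}\label{lucas}
If $h\in\CC[t]$ has degree $d$ and no zeros in $\overline H$, then the coefficients of $1,t,\ldots,t^d$ in $h$ are all nonzero.
\end{lemma}

\begin{proof}
Suppose $d\geq1$, and let $r_1,\ldots,r_d$ be the zeros of $h$. For $t\in\overline H$, every term of $h'(t)/h(t)=\sum_j(t-r_j)^{-1}$ has negative imaginary part. Thus $h'$ has no zeros in $\overline H$. Iterating, $h^{(k)}(0)\neq0$ for $0\leq k\leq d$.
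\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 4.4]{BL}}]\label{main}
Suppose that $f\in\FQS_n$ and $g\in\FQS_m$ have stable weights $w_1(f)$ and $w_1(g)$. Then $w_1(f\cdot g)$ is stable.
\end{theorem}

\begin{proof}
If $nm=0$, one factor is a nonzero scalar, so assume $n,m\geq1$. Write $f=\sum a_\pi\pi$ and $g=\sum b_\sigma\sigma$. The polynomials $F=\sum a_\pi w_1(\pi)$ and $G=\sum b_\sigma w_1(\hat\sigma)$ are stable, and they are homogeneous by Remark \ref{slots}. In particular they are nonzero at $\one=(1,1,\ldots)$, since they are nonzero at $i\one$.

Fix a point $\zz$ with all coordinates in $H$, and define polynomials in $t$ by
$$
p(t)=\sum_\pi a_\pi\prod_{s\in B(\pi)}z_s\prod_{s\in T(\pi)}(z_s+t),
\qquad
q(t)=\sum_\sigma b_\sigma\prod_{s\in B(\hat\sigma)}(z_s+t).
$$
Their degrees are $n-1$ and $m+1$, the leading coefficients being $F(\zz)\neq0$ and $G(\one)\neq0$. If $|X|=n+m$, then $e_m(X)$ is the coefficient of $t^n$ in $\prod_{s\in X}(z_s+t)$. Hence Lemma \ref{shuffle} gives
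$$
w_1(f\cdot g)(\zz)=[t^n]\,p(t)q(t).
$$
By Lemma \ref{lucas}, it is enough to show that $p(t)q(t)\neq0$ for each $t\in\overline H$.

First, $q(t)=G(\zz+t\one)\neq0$, because $G$ is stable. Next, $B(\pi)$ and $T(\pi)$ partition $\{1,1',\ldots,n,n'\}$, so
$$
p(t)=F(\uu)\prod_{a=1}^n(z_a+t)(z_{a'}+t),
\qquad\text{where } u_s=\frac{z_s}{z_s+t}.
$$
If $t=0$, then $F(\uu)=F(\one)\neq0$. If $t\neq0$, then $z_s^{-1}+t^{-1}$ has negative imaginary part, so its reciprocal $tu_s$ lies in $H$. Thus $F(t\uu)\neq0$, and $F(\uu)\neq0$ by homogeneity. In both cases $p(t)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{union}]
Put $f_P=\sum_{\pi\in\JJ(P)}\pi$, so that $A_P(\zz)=w_1(f_P)$. The linear extensions of $P\sqcup Q$ are the shuffles of $\pi$ and $\hat\sigma$ with $\pi\in\JJ(P)$ and $\sigma\in\JJ(Q)$. Hence $f_{P\sqcup Q}=f_P\cdot f_Q$, and Theorem \ref{main} applies.
\end{proof}

Three further weights are considered in \cite{BL}. Up to the names of the variables, $w_2$ is obtained from $w_1$ by setting $z_{a'}=y$ for all letters $a$, the weight $w_3$ by setting $z_a=x$ for all letters $a$, and $w_4$ by doing both.

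\begin{corollary}[{cf.\ \cite[Lemma 4.7]{BL}}]\label{weights}
Theorem \ref{main} also holds for each of $w_2$, $w_3$ and $w_4$.
\end{corollary}

\begin{proof}
Stability of $w_j(f)$ means that $w_1(f)$ is nonzero at the points with coordinates in $H$ that satisfy the equalities among coordinates defining $w_j$. Take $\zz$ to be such a point in the proof of Theorem \ref{main}. Stability of $F$ and $G$ is used there only at $\zz$, $i\one$, $\zz+t\one$ and $t\uu$, and these points satisfy the same equalities.
\end{proof}

\section{Applications and a counterexample}

The weight $w_4$ yields Wagner's theorem on disjoint unions. In this case the argument is essentially that of \cite{BFJ}.

\begin{corollary}[\cite{Wa1,Wa2}]
Real-rootedness of $A_P(x)$ and $A_Q(x)$ implies real-rootedness of $A_{P\sqcup Q}(x)$.
\end{corollary}

\begin{proof}
For $P$ on $[n]$, $n\geq1$, we have $w_4(f_P)=y^{n+1}A_P(x/y)$. Since $A_P(x)$ is real-rooted with nonnegative coefficients, this is a product of nonzero linear forms with nonnegative coefficients, and so it is stable. The same holds for $Q$. By Corollary \ref{weights}, $A_{P\sqcup Q}(x/y)\neq0$ for all $x,y\in H$, and every non-real number is such a quotient $x/y$.
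\end{proof}

For $P$ on $[n]$, let $P^+$ be obtained by adjoining $n+1$ as a greatest element. A \emph{postordered forest} is a labeled poset built from the one-element poset by the operations $\sqcup$ and $P\mapsto P^+$. Every rooted forest, with its roots as maximal elements, has a labeling of this kind.

\begin{corollary}[{cf.\ \cite[Corollary 5.5]{BL}}]\label{forest}
The multivariate $P$-Eulerian polynomial of a postordered forest is stable.
\end{corollary}

\begin{proof}
Appending $n+1$ to $\pi\in\sym_n$ changes $B(\pi)$ only by adding $(n+1)'$. Thus $A_{P^+}(\zz)=z_{(n+1)'}A_P(\zz)$, and the claim follows from Theorem \ref{union} by induction.
\end{proof}

For an $n$-subset $S$ of $[n+m]$, let $P\sqcup_SQ$ be the disjoint union in which $P$ is relabeled by $S$ and $Q$ by the complement of $S$, both in an order-preserving way. According to \cite[Corollary 2.3]{BL}, Theorem \ref{union} should hold for every $\sqcup_S$. It does not.

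\begin{example}\label{counter}
Let $P$ be the chain $1\prec2\prec3$, let $Q$ have one element, and let $S=\{1,2,4\}$. Then $A_P(\zz)$ and $A_Q(\zz)$ are monomials, hence stable. The poset $R=P\sqcup_SQ$ has the linear extensions $1324$, $3124$, $1234$ and $1243$, so
$$
A_R(\zz)=z_1z_{1'}z_{2'}\big((z_2+z_3+z_{3'})z_{4'}+z_3z_{3'}\big).
$$
At $z_2=-8+i$, $z_3=z_{3'}=2+i$ and $z_{4'}=i$, the last factor equals $(-4+3i)i+(3+4i)=0$. Thus $A_R(\zz)$ is not stable.
\end{example}

\begin{remark}
The argument for \cite[Corollary 2.3]{BL} treats an exchange of two consecutive labels as an exchange of variables. This fails for the linear extensions in which the two labels are adjacent, since their total weight need not be symmetric in those labels. For instance, $w_1(12)+w_1(21)=z_1z_{1'}(z_2+z_{2'})$.

Since $R$ is a naturally labeled forest, Corollary \ref{forest} does not extend to all natural labelings, contrary to \cite[Corollary 5.5]{BL}. The descent bottom version \cite[Corollary 5.1]{BL} also fails for general $S$. Indeed, replace $P$ in Example \ref{counter} by the chain $3\prec1\prec2$, and set all primed variables equal to $1$. The result is $z_1\big(z_3+z_4(1+z_2+z_3)\big)$, which vanishes at $z_2=-4+i$, $z_3=2+i$, $z_4=i$.
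\end{remark}

\end{document}
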